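# The Host–Kra structure theorem for arbitrary countable abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every ergodic system of order $k$ of a countable abelian group is a double coset system $K\backslash G/\Lambda$ of a $k$-step nilpotent Polish group. If the acting group is torsion-free, the system is a factor of a single ergodic translational system $G/\Lambda$ of the same group. We also construct an ergodic system of order 3 that is not an inverse limit of translational systems. This answers a question of Jamneshan, Shalom and Tao and a question of Ackelsberg, Jamneshan and Shalom. As a by-product, minimal systems of finite order are uniquely ergodic for every acting group.

## 1. Introduction

Compact spaces are metrizable, probability spaces are standard, and "order $k$" means order at most $k$. We write $\mathbb T=\mathbb R/\mathbb Z$ and $\mathbb Z^\omega=\bigoplus_{\mathbb N}\mathbb Z$.

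A *translational $\Gamma$-system* is a compact space $G/\Lambda$, with $G$ a nilpotent Polish group and $\Lambda$ a closed subgroup, on which $\Gamma$ acts through a homomorphism $\phi:\Gamma\to G$. It carries its unique $G$-invariant probability measure (see Proposition 6.2). It has *degree $k$* if there are closed subgroups $G=G_1\ge\dots\ge G_{k+1}=1$ with $[G_i,G_j]\le G_{i+j}$ and each $G_i\Lambda$ closed.

Ergodic translational systems of degree $k$, and their factors, have order $k$ in the sense of Host and Kra [JST2, §1.1]. The structure problem asks for a converse.

### Previous results

- For $\Gamma=\mathbb Z$, ergodic systems of order $k$ are inverse limits of nilsystems (Host–Kra [HK], Ziegler [Z]). The same holds for finitely generated abelian groups (Griesmer [Gr], Candela–Szegedy [CS]).
- For $k=2$ and any countable abelian group, they are double coset systems (Shalom [S]). They are also inverse limits of translational systems with $G$ locally compact (Jamneshan–Shalom–Tao [JST1]).
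- For torsion-free groups, the *totally disconnected* systems of order $k$ are double coset systems [JST2]. For groups of bounded exponent, systems of order $k$ are factors of translational systems [JST3].
- In general, they are actions by translations on compact nilspaces [CS]. Minimal $\mathbb Z^\omega$-systems of order $k$ are factors of inverse limits of polynomial orbit systems (Candela–González-Sánchez–Szegedy [CGS2]). Polynomial orbit systems are *subsystems* of translational systems (Ackelsberg–Jamneshan–Shalom [AJS]).

For general $\Gamma$ and $k\ge3$ the problem has remained open; see [JST2, §1.1] and [AJS, §1]. Three specific forms of it have been raised.

1. Is there an ergodic $\mathbb Z^\omega$-system of order $k$ that is not an inverse limit of translational systems of degree $k$? [JST2, Question 1.5]
2. Is every such system at least a factor of an inverse limit of translational systems? This is predicted in [CGS2, §1].
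3. Is every minimal subset of a translational $\mathbb Z^\omega$-system $G/\Lambda$ an orbit of a closed subgroup of $G$? [AJS, Question 1.1] This is true in degree 2 [AJ].

### Results

We solve the structure problem and answer all three questions. Topological systems of order $k$ are defined in §2.

**Theorem A.** *Let $k\geq1$, and let $\Gamma$ be a countable group that is either torsion-free abelian or free nilpotent of class $k$. Every minimal $\Gamma$-system $X$ of order $k$ is a factor of a minimal, uniquely ergodic translational $\Gamma$-system $Y=G/\Lambda$ of degree $k$.*

*The fibres of $Y\to X$ are the orbits of the closed subgroup $K$ of all elements preserving each fibre. Thus $X\cong K\backslash G/\Lambda$. The group $K$ is normalized by $\phi(\Gamma)$, and $Ky\cap G_iy=(K\cap G_i)y$ for all $y$ and $i$.*

**Theorem B (structure theorem).** *Let $\Gamma$ be any countable abelian group. Write $\Gamma=\tilde\Gamma/R$ with $\tilde\Gamma$ countable, torsion-free and abelian. An ergodic $\Gamma$-system has order $k$ if and only if it is isomorphic to a compact double coset space $K\backslash G/\Lambda$, where $G/\Lambda$ is an ergodic translational $\tilde\Gamma$-system of degree $k$, and $K$ is a closed subgroup that contains $\phi(R)$ and is normalized by $\phi(\tilde\Gamma)$.*

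For torsion-free $\Gamma$ one may take $R=0$. So the answer to question 2 is yes, and no inverse limit is needed.

**Corollary C.** *For every acting group, every minimal system of finite order is uniquely ergodic.*

This answers [GGY, Question 10.3]. The case of countable abelian groups is [AJS, Theorem D].

The next result shows that the natural strengthenings of Theorem B are false.

**Theorem D.** *Let $\Gamma_0=(\bigoplus_{\mathbb N}\mathbb Q)\oplus\mathbb Q/\mathbb Z$. There is a minimal, uniquely ergodic $\Gamma_0$-system $X$ of order 3 with the following properties. In (i)–(iii) it is regarded as a measure-preserving system, and $\tilde\Gamma\to\Gamma_0$ is any surjection of countable abelian groups.*

(i) *$X$ is not a factor of an inverse limit of ergodic translational $\Gamma_0$-systems.*

(ii) *As a $\tilde\Gamma$-system, $X$ is not an inverse limit of translational systems of any degrees.*

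(iii) *$X$ is not a factor of an inverse limit of ergodic translational $\tilde\Gamma$-systems whose groups $G$ are locally compact.*

(iv) *$X$ is a minimal subset of a translational $\mathbb Z^\omega$-system, and is not an orbit of a closed subgroup.*

So the answer to question 1 is yes for every $k\ge3$, and the answer to question 3 is no. In Theorem B one cannot dispense with $\tilde\Gamma$, dispense with $K$, or take $G$ locally compact, even if inverse limits are allowed. By [JST1], order 3 is the least possible in (i)–(iii).

### Method

The main tool is the idea behind the proof of the Jamneshan–Tao conjecture by Candela, González-Sánchez and Szegedy [CGS3]. A group action need not lift to an extension, because lifts of the individual transformations need not satisfy the group relations. Their remedy is to replace the fibre coordinate by a lifted *orbit function* on the group. The group then acts by shifting the argument, and all relations hold automatically. Related spaces of polynomial orbits appear in [CGS2].

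In [CGS3] this is applied to the lattice that presents a nilspace. We apply it to the acting group and to all circle and cyclic extensions at once, including those to which the action does not lift. Iterating gives a minimal system over which *every* extension of degree at most $k$ splits. The obstructions to lifting translations are extensions of this kind, so this system is homogeneous.

The use of divisibility in §4 follows [S, JST2]. The example in §7 is inspired by Rudolph's solenoidal example [R].

## 2. Background

We use the standard language of nilspaces [ACS, C1, C2]. The set of $n$-cubes of $B$ is $C^n(B)$. Morphisms and translations of compact nilspaces are continuous.

Let $U$ be an abelian group. A map $\{0,1\}^n\to U$ has *degree $\le d$* if it has the form
$$v\mapsto\sum_{|S|\le d}u_S\prod_{l\in S}v_l .$$
Equivalently, its alternating sum over each $(d+1)$-dimensional face vanishes. These maps are the cubes of $\mathcal D_d(U)$.

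**Extensions.** Let $d\geq 0$. An *extension of degree $d$* of a nilspace $B$ by $U$ is a cubespace $E$ with a free $U$-action and a cube-preserving quotient map $p:E\to B=E/U$, such that the cubes above any given cube of $B$ form one coset of the group of maps of degree $\le d$. If $B$ is compact, we require that $E$ and $U$ be compact, the action continuous, and the cube sets closed.

If $B$ is $k$-step and $1\le d\le k$, then $E$ is a $k$-step nilspace. Extensions can be pulled back along morphisms and divided by closed subgroups of $U$. An extension *splits* if $p$ has a section that is a morphism.

Maps of degree $\le d$ lift from $U/W$ to $U$, coefficient by coefficient. This gives the following observation.

**(E)** If $W\le U$ is closed and $F:E\to\mathcal D_d(U/W)$ is a $U$-equivariant morphism, then $F^{-1}(0)$ is an extension of $B$ of degree $d$ by $W$. In particular, $E$ splits if and only if there is an equivariant morphism $E\to\mathcal D_d(U)$. (A splitting $s$ gives $F(z)=z-s(pz)$.)

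**Translations.** For $c_0,c_1:\{0,1\}^n\to B$, define $\langle c_0,c_1\rangle_i$ on $\{0,1\}^{n}\times\{0,1\}^i$ to equal $c_1(v)$ at $(v,1^i)$, and $c_0(v)$ at all other $(v,w)$. A bijection $\alpha$ is a *translation of height $i$* if $\langle c,\alpha c\rangle_i$ is a cube for every cube $c$. Equivalently, applying $\alpha$ on a face of codimension $i$ preserves cubes.

If $B$ is $k$-step, the groups $\Theta_i(B)$ of such maps form a filtration with $\Theta_{k+1}(B)=1$ [C1, §3.2.4].

We use the following known facts about a compact $k$-step nilspace $B$.

**(N1)** [C1, §§3.2–3.3; C2, §2.1] There are canonical factors $B=B_k\to\dots\to B_0=\mathrm{pt}$. Points $b,b'$ have the same image in $B_j$ exactly when $(b,\dots,b,b')\in C^{j+1}(B)$. The map $B_j\to B_{j-1}$ is an extension of degree $j$ by a compact group $U_j(B)=\Theta_j(B_j)$. Morphisms and translations descend to these factors. For closed $L\le U_k(B)$, the quotient $B/L$ is a nilspace, and $B\to B/L$ is an extension of degree $k$.

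**(N2)** [C1, §3.3; CGS1, Lemma 3.2] A fibration $\pi:B\to B'$ is surjective on cubes, and its fibres are nilspaces. The induced map $\pi_j:B_j\to B'_j$ is equivariant along a continuous surjective homomorphism $U_j(B)\to U_j(B')$.

**(N3)** [ACS; C2, Theorem 2.7.3] $B$ is an inverse limit, along fibrations, of $k$-step nilspaces of *finite rank*, meaning that all their groups $U_j$ are Lie groups.

**(N4)** [CGS1, Lemma 3.4] If $N$ is $k$-step of finite rank, there is $\delta>0$ such that every morphism from a compact $k$-step nilspace to $N$ with image of diameter less than $\delta$ is constant.

**(N5)** [C2, Lemma 2.5.7; GMV, §§4–5] Let $L$ be a compact abelian Lie group. A *cocycle* $\rho:C^{d+1}(B)\to L$ is a map that is additive under concatenation, invariant under permutations of coordinates, and odd under reflections. Every continuous cocycle that is uniformly close enough to $0$ has the form $\rho(c)=\sum_v(-1)^{|v|}f(c(v))$, with $f:B\to L$ continuous.

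**Dynamics.** For a group $\Gamma$, let $C^n(\Gamma)\le\Gamma^{\{0,1\}^n}$ be generated by the constants and the maps that are constant on a face of codimension one and trivial elsewhere. If $\Gamma$ is nilpotent of class $\le k$, these cubes make it a $k$-step nilspace.

The *dynamical cubes* of a topological $\Gamma$-system $X$ are the limits of configurations $(c(v)x)_v$ with $c\in C^n(\Gamma)$ and $x\in X$. A minimal system has *order $k$* if each dynamical $(k+1)$-cube is determined by all but one of its vertices. Equivalently, its regionally proximal relation of order $k$ is trivial. This property passes to inverse limits.

**(D1)** [GGY, Theorem 7.14; GL] A minimal system of order $k$ is distal, and its dynamical cubes make it a compact $k$-step nilspace on which $\Gamma$ acts by translations. Factor maps between such systems are fibrations.

**(D2)** [CS, Theorem 5.11] For countable abelian $\Gamma$, an ergodic system of order $k$ is isomorphic to an action by translations on a compact $k$-step nilspace with its Haar measure. This action is distal and the measure has full support, so it is a minimal system of order $k$. Conversely, an ergodic measure on a minimal system of order $k$ gives a measure-preserving system of order $k$ [AJS, §2].

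Finally, we use Effros' theorem [E]: if a Polish group acts continuously and transitively on a compact space, then the orbit maps are open.

## 3. Three lemmas on extensions

The first lemma is a form of the translation bundle of [ACS].

**Lemma 3.1.** *Let $p:E\to B$ be an extension of degree $d$ by $U$, and let $\alpha\in\Theta_i(B)$ with $1\le i\le d$. Put*
$$E_\alpha=\{(z_0,z_1)\in E^2:pz_1=\alpha pz_0\}/U,$$
*where $U$ acts diagonally. Take as cubes the images $[c_0,c_1]$ of pairs for which $\langle c_0,c_1\rangle_i$ is a cube of $E$. Let $U$ act on the second coordinate.*

*Then $[z_0,z_1]\mapsto pz_0$ makes $E_\alpha$ an extension of $B$ of degree $d-i$. If $s$ is a splitting, the formula $s(pz)=[z,\tilde\alpha z]$ defines a lift $\tilde\alpha\in\Theta_i(E)$ of $\alpha$.*

*Proof.* Let $c$ be a cube of $B$. Choose cubes $c_0$ above $c$ and $q$ above $\langle c,\alpha c\rangle_i$. On each face $\{w_l=0\}$, the difference $q-\langle c_0,c_0\rangle_i$ is defined and has degree $\le d$.

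On the union of these faces, expand this difference in the monomials not divisible by $w_1\cdots w_i$. Each coefficient is determined on one of the faces, so the expansion has degree $\le d$. Subtracting it from $q$ gives a cube of the form $\langle c_0,c_1\rangle_i$. Thus $c$ lifts to $E_\alpha$.

Every other pair above $(c,\alpha c)$ is $(c_0+a,\,c_1+a+a')$ for some $U$-valued maps $a,a'$. Its associated configuration is
$$\langle c_0,c_1\rangle_i+a(v)+w_1\cdots w_i\,a'(v).$$
This is a cube exactly when $\deg a\le d$ and $\deg a'\le d-i$. Hence $E_\alpha$ is an extension of degree $d-i$.

The same formula shows that if $c_0'$ is a cube of $E$ and $[c'_0,c'_1]$ is a cube of $E_\alpha$, then $\langle c'_0,c'_1\rangle_i$ is a cube of $E$. Apply this to $s(pc_0')=[c_0',\tilde\alpha c_0']$. It shows that the bijection $\tilde\alpha$ is a translation of height $i$. In the compact case its graph is closed, so it is a homeomorphism. ∎

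From here to the end of §5, $\Gamma$ is as in Theorem A.

**Lemma 3.2.** *Let $E\to B$ be an extension of degree $d\le k$ of a compact nilspace. Every morphism $\Gamma\to B$ lifts to a morphism $\Gamma\to E$.*

*Proof.* Suppose first that $\Gamma$ is $\mathbb Z^r$ or free nilpotent of class $k$. By pulling back, it suffices to show that every extension $E$ of the abstract nilspace $\Gamma$, of degree $0\le d\le k$, splits. We use induction on $d$. Fix $z_0\in E$ above the identity.

Let $d=0$. The relation "$(z,z')$ is a 1-cube" is reflexive and symmetric. Suppose $(z,z')$ and $(z,z'')$ are 1-cubes. Complete their images to a 2-cube of $\Gamma$ and lift it through $z$. The lift has $z',z''$ on its antidiagonal, so $(z',z'')$ is a 1-cube. The relation is therefore an equivalence relation. Each class meets each fibre once, and each cube lies in one class. So the class of $z_0$ is a splitting.

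Let $d\ge1$. By Lemma 3.1 and induction, left multiplication by the $l$-th free generator lifts to some $a_l\in\Theta_1(E)$.

- If $\Gamma$ is free nilpotent, the $a_l$ define a homomorphism $\psi:\Gamma\to\Theta_1(E)$, because $\Theta_1(E)$ has class $\le k$. Put $s(\gamma)=\psi(\gamma)z_0$.
- If $\Gamma=\mathbb Z^r$, put $s(m)=a_1^{m_1}\cdots a_r^{m_r}z_0$.

In both cases $s$ is a section. The image of a cube under $s$ is obtained from a constant cube by applying translations on faces of codimension at most one. So $s$ is a morphism.

A countable torsion-free abelian group is an increasing union of groups $\mathbb Z^r$. The set-theoretic lifts that are morphisms on these subgroups form decreasing nonempty closed subsets of the compact space $E^\Gamma$. Any point of their intersection is the required lift. ∎

**Lemma 3.3.** *Let $B$ be a compact $k$-step nilspace, let $1\le d\le k$, and let $L\le\mathbb T$ be closed. Up to isomorphism, $B$ has only countably many extensions of degree $d$ by $L$.*

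*Proof.* By Gleason's theorem, each extension is a locally trivial principal $L$-bundle. Such bundles are classified by $\check H^2(B;\mathbb Z)$ if $L=\mathbb T$, and by $\check H^1(B;L)$ if $L$ is finite. These groups are countable, since $B$ is compact and metrizable. So we may fix the bundle $p:E\to B$ and count cube structures on it.

Let $\Omega$ be the compact space of maps $c:\{0,1\}^{d+1}\to E$ for which $pc$ is a cube. A cube structure defines a map
$$\Delta:\Omega\to L,\qquad \Delta(c)=\sum_v(-1)^{|v|}\bigl(c(v)-c'(v)\bigr),$$
where $c'$ is any cube above $pc$. This map has closed graph, so it is continuous. A configuration above a cube of $B$ is a cube exactly when $\Delta$ vanishes on all its $(d+1)$-faces.

The map $\Delta$ has the symmetries of a cocycle. It is also additive under concatenation, because two adjacent cubes of $B$ have adjacent lifts. For two cube structures, $\Delta-\Delta'$ depends only on $pc$. It is therefore a continuous cocycle on $B$.

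If this cocycle is small, (N5) provides a function $f$, and $z\mapsto z+f(pz)$ is an isomorphism between the two structures. Since $C(\Omega,L)$ is separable, there are countably many isomorphism classes. ∎

## 4. Splitting all extensions

The next proposition is the orbit-function construction. It does not assume that $\Gamma$ acts on the extensions.

**Proposition 4.1.** *Let $X$ be a minimal $\Gamma$-system of order $k$. Let $p_m:E_m\to X$, $m\in\mathbb N$, be extensions of degrees between $1$ and $k$. Then there is a minimal $\Gamma$-system $X'$ of order $k$ with a factor map $X'\to X$ that lifts to a morphism $X'\to E_m$ for every $m$.*

*Proof.* Let $\mathcal F$ be the set of tuples $(x,f_1,f_2,\dots)$, where $x\in X$ and each $f_m:\Gamma\to E_m$ is a morphism satisfying
$$p_mf_m(\gamma)=\gamma x\qquad(\gamma\in\Gamma).$$
It is closed in the compact metrizable space $X\times\prod_mE_m^\Gamma$. It is nonempty by Lemma 3.2, because $\gamma\mapsto\gamma x$ is a morphism.

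Right multiplication preserves the cubes of $\Gamma$. So $\Gamma$ acts on $\mathcal F$ by
$$h\cdot(x,(f_m)_m)=\bigl(hx,(f_m(\,\cdot\,h))_m\bigr).$$
Let $X'$ be a minimal subset. Its projection to $X$ is a factor map.

Consider the evaluation $\mathrm{ev}_{m,\gamma}:X'\to E_m$, which sends a tuple to $f_m(\gamma)$. For $c\in C^n(\Gamma)$, it sends the configuration $(c(v)\cdot(x,(f_m)_m))_v$ to $(f_m(\gamma c(v)))_v$. This is a cube of $E_m$. By continuity, the evaluation sends all dynamical cubes to cubes.

The evaluations separate points and each $E_m$ is $k$-step. Hence $X'$ has order $k$. The required lifts are the maps $\mathrm{ev}_{m,1}$. ∎

**Theorem 4.2.** *Every minimal $\Gamma$-system $X$ of order $k$ is a factor of a minimal $\Gamma$-system $Y$ of order $k$ with the following property. For $1\le d\le j\le k$, every extension of $Y_j$ of degree $d$ by a compact abelian group splits.*

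*Proof.* Put $X^{(0)}=X$. By Lemma 3.3, $X^{(n)}$ has countably many extensions of degrees $1,\dots,k$ by closed subgroups of $\mathbb T$, up to isomorphism. Apply Proposition 4.1 to all of them to obtain $X^{(n+1)}$. The inverse limit $Y=\varprojlim X^{(n)}$ is minimal of order $k$.

*Step 1. Every extension $p:E\to Y$ of degree $d\in[1,k]$ by a closed subgroup $L\le\mathbb T$ splits.*

The group $L$ acts on $E$ by translations of height $d$. It therefore acts on $E_d$ through a continuous homomorphism $L\to U_d(E)$. This homomorphism is injective: if $(z,\dots,z,z+a)$ is a $(d+1)$-cube, then $a\,v_1\cdots v_{d+1}$ has degree $\le d$, so $a=0$.

Apply (N3) to $E_d$. The kernels of the actions of $L$ on the finite-rank factors decrease to $0$. Closed subgroups of $\mathbb T$ satisfy the descending chain condition, so one of these kernels is $0$. We obtain a $d$-step nilspace $N$ of finite rank, an embedding $L\le U_d(N)$, and an $L$-equivariant morphism $\theta:E\to N$. It induces a morphism $\psi:Y\to N/L$, whose target has finite rank.

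The fibres of $Y\to X^{(n)}$ are compact $k$-step nilspaces, by (D1) and (N2). Their diameters tend uniformly to $0$. By (N4), $\psi$ is constant on them for some $n$. So $\psi$ factors through a map $X^{(n)}\to N/L$, which is a morphism by (N2).

The pullback of $N\to N/L$ to $X^{(n)}$ is one of the extensions used to construct $X^{(n+1)}$. Hence $\psi$ lifts to a morphism $\sigma:Y\to N$. Now $z\mapsto\theta(z)-\sigma(pz)$ is an equivariant morphism $E\to\mathcal D_d(L)$. By (E), the extension splits.

*Step 2. The group $A$ of morphisms $Y\to\mathcal D_d(\mathbb T)$ is divisible.*

Let $P\in A$ and $m\ge1$. By (E), the set $\{(y,t)\in Y\times\mathcal D_d(\mathbb T):mt=P(y)\}$ is an extension of $Y$ of degree $d$ by $\frac1m\mathbb Z/\mathbb Z$. It splits by Step 1. A splitting gives $P'\in A$ with $mP'=P$.

*Step 3. Every extension $E\to Y$ of degree $d\in[1,k]$ by a compact abelian group $U$ splits.*

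Let $M$ be the group of pairs $(\xi,f)$, where $\xi\in\widehat U$ and $f:E\to\mathcal D_d(\mathbb T)$ is a morphism with $f(z+u)=f(z)+\xi(u)$. By Step 1 applied to $E/\ker\xi$, every $\xi$ occurs. So there is an exact sequence
$$0\to A\to M\to\widehat U\to0.$$
Since $A$ is divisible, there is a homomorphic section $\xi\mapsto(\xi,f_\xi)$. By Pontryagin duality, the equations $\xi(F(z))=f_\xi(z)$ define a continuous equivariant map $F:E\to U$. Characters detect the vanishing of alternating sums, so $F$ is a morphism into $\mathcal D_d(U)$. Apply (E).

*Step 4.* Let $E\to Y_j$ have degree $d\le j$. Its pullback to $Y$ splits, so $Y\to Y_j$ lifts to a morphism $Y\to E$. Since $E$ is $j$-step, this morphism factors through $Y_j$. This gives a splitting. ∎

## 5. Homogeneity

**Proposition 5.1.** *Let $Y$ be as in Theorem 4.2, and let $\pi:Y\to B$ be a fibration onto a compact $k$-step nilspace. Put*
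$$K_i=\{g\in\Theta_i(Y):\pi g=\pi\}.$$
*If $\pi y=\pi y'$ and $y,y'$ have the same image in $Y_{i-1}$, then $y'\in K_iy$.*

*Proof.* We first prove a lifting statement. Let $1\le i<j\le k$, and let $\alpha\in\Theta_i(Y_{j-1})$ satisfy $\pi_{j-1}\alpha=\pi_{j-1}$. We claim that $\alpha$ has a lift $\tilde\alpha\in\Theta_i(Y_j)$ with $\pi_j\tilde\alpha=\pi_j$.

Apply Lemma 3.1 to the extension $E=Y_j$ of $Y_{j-1}$. Define
$$F:E_\alpha\to U_j(B),\qquad F[z_0,z_1]=\pi_j(z_1)-\pi_j(z_0).$$
This is well defined and equivariant along the surjection $U_j(Y)\to U_j(B)$.

Suppose $\langle c_0,c_1\rangle_i$ is a cube of $Y_j$ representing a cube of $E_\alpha$. Then $\langle\pi_jc_0,\pi_jc_1\rangle_i$ and $\langle\pi_jc_0,\pi_jc_0\rangle_i$ are cubes of $B_j$ above the same cube of $B_{j-1}$. Their difference $w_1\cdots w_i\,F[c_0,c_1]$ therefore has degree $\le j$. So $F$ is a morphism into $\mathcal D_{j-i}(U_j(B))$.

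By (E), $F^{-1}(0)$ is an extension of $Y_{j-1}$ of degree $j-i\in[1,j-1]$. It splits by Theorem 4.2. Lemma 3.1 turns the splitting into the required lift, which proves the claim.

We now argue by downward induction on $i$. The case $i=k+1$ is trivial. For $i\le k$, the images of $y,y'$ in $Y_i$ differ by an element $u$ of the kernel of $U_i(Y)\to U_i(B)$. Addition of $u$ lies in $\Theta_i(Y_i)$ and preserves $\pi_i$. Lifting it repeatedly gives $g\in K_i$ such that $gy$ and $y'$ have the same image in $Y_i$. By induction, $y'\in K_{i+1}gy\subseteq K_iy$. ∎

## 6. Invariant measures, and proofs of the positive results

For a measure-preserving action of a group $H$, let $\mathcal M$ be the group of measurable $\mathbb T$-valued functions modulo null sets. Write $\partial_hf=f\circ h-f$ and $e(f)=e^{2\pi if}$. Let $\mathcal P_d(H)\le\mathcal M$ consist of the functions killed by every product of $d+1$ operators $\partial_h$, $h\in H$. Put $\mathcal P(H)=\bigcup_d\mathcal P_d(H)$.

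Part (a) below is the standard separation lemma; see [BTZ].

**Lemma 6.1.** *Let a nilpotent group $G$ act by measure-preserving maps, and let $H\le G$ act ergodically.*

(a) *If $f\in\mathcal P_d(H)$ and $\|e(f)-1\|_2<2^{-d}$, then $f$ is constant. Hence $\mathcal P(H)/\mathbb T$ is countable.*

(b) *For each $d$ there is $d'$ with $\mathcal P_d(H)\subseteq\mathcal P_{d'}(G)$.*

(c) *Let $D:G\to\mathcal M$ satisfy $D(gg')\equiv D(g)\circ g'+D(g')$ modulo constants. If $D(H)\subseteq\mathcal P_d(H)$ for some $d$, then $D(G)\subseteq\mathcal P_{d'}(G)$ for some $d'$.*

*Proof.* (a) The case $d=0$ is ergodicity. For $d\ge1$, each $\partial_hf$ is constant by induction. So $e(f)$ is an eigenfunction with nonzero integral, and is therefore constant. Countability follows from the separability of $L^2$.

Multiplying $H$ by the terms of the lower central series of $G$ gives a finite chain from $H$ to $G$, with each group normal in the next. In (b) and (c) we may therefore assume that $H$ is normal in $G$.

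(b) Each $\mathcal P_j(H)$ is $G$-invariant. For $j\ge1$ and $f\in\mathcal P_j(H)$, the constant $\partial_{h_1}\cdots\partial_{h_j}f$ is a homomorphism in each $h_l$. This gives an equivariant embedding
$$\mathcal P_j(H)/\mathcal P_{j-1}(H)\hookrightarrow\operatorname{Hom}\bigl((H^{\rm ab})^{\otimes j},\mathbb T\bigr).$$
Since $G$ is nilpotent, $H^{\rm ab}$ has a finite invariant filtration with trivial $G$-action on the successive quotients. The same is then true of the right-hand side, and hence of $\mathcal P_d(H)$. This proves (b).

(c) Given $g\in G$ and $h\in H$, write $gh=h'g$ with $h'\in H$. Expanding $D$ on both sides gives
$$\partial_hD(g)\equiv D(h')\circ g-D(h)\in\mathcal P_d(H).$$
Thus $D(g)\in\mathcal P_{d+1}(H)$, and (b) applies. ∎

The next proof adapts Parry's argument for nilmanifolds [P]. For abelian $H$, compare [AJ, AJS].

**Proposition 6.2.** *Let a nilpotent Polish group $G$ act continuously and transitively on a compact space $Y$.*

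(a) *Let $\mu$ be a $G$-invariant probability measure. If $u\in\mathcal M$ and every $\partial_gu$ is constant, then $u$ agrees almost everywhere with a continuous function.*

(b) *There is a $G$-invariant probability measure $\mu$. If $H\le G$ acts minimally, then $\mu$ is the only $H$-invariant probability measure.*

*Proof.* We use induction on the nilpotency class of the image of $G$ in $\operatorname{Homeo}(Y)$. If this image is trivial, $Y$ is a point. Otherwise let $Z$ be the last nontrivial term of its lower central series.

By Effros' theorem, every point near a given $y$ has the form $gy$ with $g$ uniformly close to the identity. For $z\in Z$, the point $zgy=gzy$ is then close to $zy$, uniformly in $z$. So $Z$ is equicontinuous. Its closure $W$ is a compact abelian group commuting with $G$. The action of $G$ on $Y/W$ has smaller class.

(a) In class one, $Y$ is a compact abelian group and $u$ is a character plus a constant. In higher class, the homomorphism $g\mapsto\partial_gu$ kills $Z$. So $u$ is $W$-invariant and descends to $Y/W$, where induction applies.

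(b) Lift the measure on $Y/W$ given by induction, using Haar measure on $W$. The resulting measure $\mu$ is $G$-invariant, so it has full support.

Suppose that $H$ is not ergodic for $\mu$. By induction it is ergodic on $Y/W$. Decompose the $H$-invariant functions under $W$. This gives a nonzero invariant function that transforms by a nontrivial character of $W$. Its modulus descends to $Y/W$, so is constant. We may thus write the function as $e(u)$.

The functions $D(g)=\partial_gu$ descend to $Y/W$ and vanish for $g\in H$. By Lemma 6.1(c) and (a), applied on $Y/W$, they are constant for $g$ near the identity. So $O=\{g:\partial_gu\text{ is constant}\}$ is an open subgroup containing $H$. Its orbits are open and $H$-invariant, so it is transitive. By part (a), $u$ is continuous. By minimality $u$ is constant, which is a contradiction.

Hence $\mu$ is $H$-ergodic. Let $\nu$ be any $H$-invariant probability measure. By induction, $\int_Ww\nu\,dw=\mu$. The average of $w\nu$ over any neighbourhood of the identity in $W$ is therefore invariant and absolutely continuous with respect to $\mu$. So it equals $\mu$. Shrinking the neighbourhood gives $\nu=\mu$. ∎

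**Proof of Theorem A.** Take $\pi:Y\to X$ from Theorem 4.2. Put $G_i=\Theta_i(Y)$ and $G=G_1$. These are closed subgroups of the Polish group $\operatorname{Homeo}(Y)$, and $\Gamma$ acts through $G$.

The group $G_i$ acts trivially on $Y_{i-1}$. By Proposition 5.1 with $B$ a point, its orbits are exactly the fibres of $Y\to Y_{i-1}$. In particular $G$ is transitive. If $\Lambda$ is a point stabilizer, then $Y\cong G/\Lambda$ by Effros' theorem, and each $G_i\Lambda$ is closed. Unique ergodicity follows from Proposition 6.2(b).

The closed subgroup $K=\{g:\pi g=\pi\}$ is normalized by $\phi(\Gamma)$, because $\pi$ is equivariant. Proposition 5.1 with $B=X$ shows that its orbits are the fibres of $\pi$, and that $Ky\cap G_iy=(K\cap G_i)y$. ∎

**Proof of Corollary C.** Let $X$ be minimal of order $k$. Replace the acting group by a countable dense subgroup of its image in $\operatorname{Homeo}(X)$. This does not change orbit closures, dynamical cubes or invariant measures.

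The new group lies in $\Theta_1(X)$, so it is a quotient of a countable free nilpotent group $\Gamma$ of class $k$. By Theorem A, $X$ is a factor of a uniquely ergodic $\Gamma$-system. Since $\Gamma$ is amenable, every invariant measure on $X$ lifts to that system. So $X$ has exactly one invariant measure. ∎

**Proof of Theorem B.** The "if" direction is the known one recalled in §1. For the converse, take a minimal model $X$ of order $k$ by (D2), and apply Theorem A to the action of $\tilde\Gamma$. Since $R$ acts trivially on $X$, we have $\phi(R)\le K$. By Corollary C, the given measure on $X$ is the image of the invariant measure on $G/\Lambda$. ∎

## 7. Proof of Theorem D

### 7.1. The system

Let $V=\bigoplus_{\mathbb N}\mathbb Q$, and write elements of $\Gamma_0$ as $(r,t)$ with $r\in V$ and $t\in\mathbb Q/\mathbb Z$. Let $Q(r)=\sum_jr_j^2$, and let $\mathcal L$ be the $\mathbb Q$-span of the coordinate functions on $V$. The system will be a model for the bracket polynomial $\lfloor Q(r)\rfloor\,t$.

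Let $\mathsf H=\mathbb R^3$, with the Heisenberg law
$$(s,b,h)(s',b',h')=(s+s',\,b+b',\,h+h'+bs').$$
Give it the degree 3 filtration $\mathsf H\ge\{b=0\}\ge\{s=b=0\}$. The filtered nilmanifold $N=\mathsf H/\mathbb Z^3$ is a compact 3-step nilspace. It is the quotient of $\mathbb R\times\mathbb T^2$ by $(s,b,h)\sim(s+1,b,h+b)$.

Define $\omega:\Gamma_0\to N$ by $\omega(r,t)=[Q(r),t,0]$. This is a morphism, since it is induced by the polynomial map $(r,t)\mapsto(Q(r),0,0)(0,t,0)$ on $V\oplus\mathbb Q$. Let $X\subseteq N^{\Gamma_0}$ be the orbit closure of $\omega$ under shifts.

Through a surjection $\mathbb Z^\omega\to\Gamma_0$, this is a polynomial orbit system. By [AJS, §3], it is a minimal subset of a translational $\mathbb Z^\omega$-system. The evaluation maps send dynamical cubes to cubes of $N$, as in Proposition 4.1. So $X$ has order 3. It is uniquely ergodic by Corollary C, and measurably of order 3 by (D2).

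For fixed $b$, the points $[s,b,h]$ form the abelian group $(\mathbb R\times\mathbb T)/\mathbb Z(1,b)$. Every $\ell\in\mathcal L$ has the form
$$\ell_r=Q(\cdot+r)-Q-Q(r)$$
for some $r\in V$. Subtracting evaluations in these groups therefore gives, for each $P\in\mathcal L\cup\{Q\}$, a continuous map $\Phi_P:X\to N$ with $\Phi_P((r,t)\omega)=[P(r),t,0]$. Write
$$\Phi_P(y)=[s,\,b(y),\,h_P(y,s)],$$
where $s$ ranges over the real lifts of a point $u_P(y)\in\mathbb T$.

At $y=(r,t)\omega$ we have $u_P(y)=P(r)$, $b(y)=t$ and $h_P(y,s)=(s-P(r))t$. The following identities are immediate on this orbit, and hold on $X$ by continuity. Here $\tilde t\in\mathbb Q$ is any lift of $t$, and $n\in\mathbb N$.

$$h_P(y,s+1)=h_P(y,s)+b(y). \tag{1}$$

$$u_\ell((r,t)y)=u_\ell(y)+\ell(r),\qquad b((r,t)y)=b(y)+t. \tag{2}$$

$$u_{\ell+\ell'}=u_\ell+u_{\ell'},\qquad h_{n\ell}(y,ns)=n\,h_\ell(y,s). \tag{3}$$

$$h_\ell(ry,s+\ell(r))=h_\ell(y,s),\qquad h_\ell(ty,s)=h_\ell(y,s)+\tilde ts-u_{\tilde t\ell}(y). \tag{4}$$

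$$u_Q((r,t)y)=u_Q(y)+u_{\ell_r}(y)+Q(r). \tag{5}$$

$$h_Q(ry,s+s'+Q(r))=h_Q(y,s)+h_{\ell_r}(y,s'). \tag{6}$$

### 7.2. Reduction to one stage of an inverse limit

**Lemma 7.1.** *Suppose $X$ is a measurable factor of an ergodic $\tilde\Gamma$-system $\varprojlim Y^{(n)}$. Then there is a single $n$ such that all $\Phi_\ell$, $\ell\in\mathcal L$, are $Y^{(n)}$-measurable.*

*Proof.* Let $\mathbb E_n$ be conditional expectation onto $Y^{(n)}$. We use the following observation.

$(*)$ If every $\partial_\gamma f$ is $Y^{(n)}$-measurable and $\mathbb E_ne(f)\ne0$, then $f$ is $Y^{(n)}$-measurable.

Indeed, $e(-f)\,\mathbb E_ne(f)$ is then invariant, so it is a nonzero constant.

Put $h^0_P(y)=h_P(y,\{u_P(y)\})$, using the lift in $[0,1)$. Choose $n$ so that $\|e(f)-\mathbb E_ne(f)\|_2<1/2$ for $f=b,\,u_Q,\,h_Q^0$. For these three functions and every $\gamma$, the function $e(\partial_\gamma f)$ is at distance less than $1$ from $L^2(Y^{(n)})$. Hence $\mathbb E_ne(\partial_\gamma f)\ne0$.

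By (2), (5) and $(*)$, the function $b$ and all the $u_\ell$ are $Y^{(n)}$-measurable. By (5) and $(*)$, so is $u_Q$.

By (1) and (6), $\partial_rh_Q^0-h^0_{\ell_r}$ is $b$ times an integer-valued $Y^{(n)}$-measurable function. Thus $\mathbb E_ne(h^0_\ell)\ne0$ for every $\ell$. By (1) and (4), all derivatives of $h_\ell^0$ are $Y^{(n)}$-measurable. A last application of $(*)$ finishes the proof. ∎

### 7.3. A polynomial cocycle

Suppose now that an ergodic translational $\tilde\Gamma$-system $Y=G/\Lambda$ carries measurable functions $b,u_\ell,h_\ell$ ($\ell\in\mathcal L$) satisfying (1)–(4). By Lemma 7.1, this is what the failure of (i) or (iii) would give. Write $\mathcal P=\mathcal P(\tilde\Gamma)$. By Lemma 6.1(b), $\mathcal P=\mathcal P(G)$.

Let
$$O_\ell=\{g\in G:\partial_gu_\ell\text{ and }\partial_gb\text{ are constant}\}.$$
This subgroup contains $\phi(\tilde\Gamma)$. It is open by Lemma 6.1(a) and (b). Any finite intersection of the $O_\ell$ has open invariant orbits, so it is transitive by ergodicity. By Proposition 6.2(a), we may take $b$ and all $u_\ell$ to be continuous.

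For $m\in\mathbb Z$, the eigenfunction $e(u_\ell+mb)$ has integral zero unless $\ell=0$ and $m=0$. So the continuous map
$$Y\to\widehat{\mathcal L}\times\mathbb T,\qquad y\mapsto\bigl((u_\ell(y))_\ell,\,b(y)\bigr) \tag{7}$$
sends the invariant measure to Haar measure. In particular, it is surjective.

Fix $\ell\ne0$. Let $\tilde O_\ell\le O_\ell\times\mathbb R^2$ be the nilpotent group of triples $\tilde g=(g,\sigma,\tau)$ with $\partial_gu_\ell=\sigma$ and $\partial_gb=\tau$ modulo $1$. Define
$$D_\ell(\tilde g)(y)=h_\ell(gy,s+\sigma)-h_\ell(y,s)-\tau s .$$
By (1), this does not depend on the lift $s$ of $u_\ell(y)$. Adding and subtracting $h_\ell(g'y,s+\sigma')$ gives
$$D_\ell(\tilde g\tilde g')=D_\ell(\tilde g)\circ g'+D_\ell(\tilde g')+\tau\sigma'. \tag{8}$$

Let $H\le\tilde O_\ell$ be generated by the triples $(\phi(\gamma),\ell(r),0)$ with $\gamma$ above $(r,0)$, and the triples $(\phi(\gamma),0,\tilde t)$ with $\gamma$ above $(0,t)$. By (4), $D_\ell$ takes the values $0$ and $-u_{\tilde t\ell}$ on these generators. By (8), $D_\ell(H)\subseteq\mathcal P_1(H)$. The group $H$ acts ergodically, so Lemma 6.1(c) gives:

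$$\text{all values of }D_\ell\text{ lie in }\mathcal P\text{, and their degrees are bounded.} \tag{9}$$

### 7.4. Parts (i), (ii) and (iv)

Assume that the action on $Y$ factors through $\Gamma_0$. We derive a contradiction.

The group $\mathcal P/\mathbb T$ is torsion-free. Indeed, suppose $f$ has exact degree $d\ge1$ and $nf$ is constant. Then the nonzero multi-additive form $\partial_{\gamma_1}\cdots\partial_{\gamma_d}f$ is killed by $n$. This is impossible because $\Gamma_0$ is divisible.

There are two consequences.

- $O_{q\ell}=O_\ell$ for every nonzero rational $q$.
- Each $t\in\mathbb Q/\mathbb Z$ acts trivially on $\mathcal P/\mathbb T$, because a locally unipotent automorphism of finite order of a torsion-free abelian group is trivial. So for $f\in\mathcal P$, each $\partial_tf$ is constant, and $t\mapsto\partial_tf$ is a character of $\mathbb Q/\mathbb Z$.

Let $\chi$ be any character of $\mathbb Q/\mathbb Z$. Since (7) is surjective and $O_\ell$ is transitive, there is $g\in O_\ell$ with
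$$\partial_gb=0,\qquad\partial_gu_{q\ell}=\chi(q)\quad(q\in\mathbb Q).$$
Put $f=D_\ell(g,0,0)$, which lies in $\mathcal P$ by (9). Given $n\geq 1$, choose an integer $m$ with $\chi(1/n)=m/n$. By (3) and (1),
$$n\,D_{\ell/n}(g,m/n,0)=f+mb .$$
Apply $\partial_t$ with $t=1/n$. The left side gives $0$, by (9) and the second consequence above. Hence $\partial_{1/n}f=-m/n=-\chi(1/n)$.

This holds for all $n$, so $\partial_tf=-\chi(t)$ for all $t$. The class of $f$ in $\mathcal P/\mathbb T$ therefore determines $\chi$. There are uncountably many characters $\chi$, while $\mathcal P/\mathbb T$ is countable by Lemma 6.1(a). This contradiction proves (i).

For (ii), suppose $X$ is an inverse limit of translational $\tilde\Gamma$-systems. Each of them is a factor of $X$. It is therefore ergodic, and its action factors through $\Gamma_0$. Lemma 7.1 and the argument above again give a contradiction.

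For (iv), realize $X$ as a minimal subset of a translational $\mathbb Z^\omega$-system, as in §7.1. If $X$ were an orbit of a subgroup, its setwise stabilizer would act transitively on it. That stabilizer is closed and contains the image of $\mathbb Z^\omega$. By Effros' theorem and Proposition 6.2(b), $X$ with its invariant measure would be translational. This contradicts (ii).

### 7.5. Part (iii)

Return to the setting of §7.3, with $\tilde\Gamma$ arbitrary, and suppose that $G$ is locally compact. Its identity component $G^0$ lies in every $O_\ell$. We use two standard facts [HM]:

- A connected nilpotent locally compact group has a compact central subgroup with Lie quotient. Let $C\le G^0$ be such a subgroup.
- One-parameter subgroups lift along continuous surjective homomorphisms of second countable locally compact groups.

Let $\ell_1,\dots,\ell_n\in\mathcal L$ be linearly independent. By (7) and transitivity, the continuous homomorphism
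$$\textstyle\bigcap_jO_{\ell_j}\to\mathbb T^{n+1},\qquad g\mapsto(\partial_gu_{\ell_1},\dots,\partial_gu_{\ell_n},\partial_gb)$$
is surjective. Lifting one-parameter subgroups shows that it remains surjective on $G^0$. It also gives, for each $\ell\ne0$, a one-parameter subgroup $(g_\lambda)$ with $\partial_{g_\lambda}u_\ell=0$ and $\partial_{g_\lambda}b=\lambda$.

The function $D_\ell(\tilde g)$ tends to $0$ in measure as $\tilde g$ tends to the identity. Indeed, outside the set of measure at most $2|\sigma|$ where $u_\ell$ is within $|\sigma|$ of $0$, it equals $\partial_gh^0_\ell-\tau\{u_\ell\}$. By (9) and Lemma 6.1(a), $D_\ell(\tilde g)$ is a constant function for all $\tilde g$ near the identity.

Take $z\in C$ near the identity, with a lift $(z,\sigma,\tau)$ near the identity. This lift commutes with $(g_\lambda,0,\lambda)$. Applying (8) to the two orders of multiplication gives $\lambda\sigma\in\mathbb Z$ for all small $\lambda$. So $\sigma=0$.

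Thus the homomorphism $z\mapsto\partial_zu_\ell$ has open kernel on the compact group $C$, and hence finite image. It follows that the Lie group $G^0/C$ maps continuously onto a quotient of $\mathbb T^n$ by a finite subgroup. So $\dim G^0/C\ge n$ for every $n$, which is impossible. This proves (iii) and completes the proof of Theorem D. ∎

## References

[ACS] O. Antolín Camarena, B. Szegedy, *Nilspaces, nilmanifolds and their morphisms*, arXiv:1009.3825.

[AJ] E. Ackelsberg, A. Jamneshan, *Equidistribution in 2-nilpotent Polish groups and triple restricted sumsets*, preprint, 2025.

[AJS] E. Ackelsberg, A. Jamneshan, O. Shalom, *Unique ergodicity of systems of finite order and the density finite sums theorem in arbitrary abelian groups*, arXiv:2611.09333.

[BTZ] V. Bergelson, T. Tao, T. Ziegler, *An inverse theorem for the uniformity seminorms associated with the action of $\mathbb F_p^\infty$*, Geom. Funct. Anal. 19 (2010).

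[C1] P. Candela, *Notes on nilspaces: algebraic aspects*, Discrete Analysis 2017:15.

[C2] P. Candela, *Notes on compact nilspaces*, Discrete Analysis 2017:16.

[CGS1] P. Candela, D. González-Sánchez, B. Szegedy, *On nilspace systems and their morphisms*, Ergodic Theory Dynam. Systems 40 (2020); arXiv:1807.11510.

[CGS2] P. Candela, D. González-Sánchez, B. Szegedy, *An inverse theorem for all finite abelian groups via nilmanifolds*, arXiv:2512.17468.

[CGS3] P. Candela, D. González-Sánchez, B. Szegedy, *A proof of the Jamneshan–Tao conjecture by embedding nilspaces in nilmanifolds*, arXiv:2611.17567.

[CS] P. Candela, B. Szegedy, *Nilspace factors for general uniformity seminorms, cubic exchangeability and limits*, Mem. Amer. Math. Soc. 287 (2023).

[E] E. Effros, *Transformation groups and $C^*$-algebras*, Ann. of Math. 81 (1965).

[GGY] E. Glasner, Y. Gutman, X. Ye, *Higher order regionally proximal equivalence relations for general minimal group actions*, Adv. Math. 333 (2018).

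[GL] Y. Gutman, B. Liang, *On the structure theory of cubespace fibrations*, arXiv:2007.09988.

[GMV] Y. Gutman, F. Manners, P. Varjú, *The structure theory of nilspaces II: Representation as nilmanifolds*, arXiv:1605.08948.

[Gr] J. Griesmer, *Ergodic averages, correlation sequences, and sumsets*, Ph.D. thesis, Ohio State University, 2009.

[HK] B. Host, B. Kra, *Nonconventional ergodic averages and nilmanifolds*, Ann. of Math. 161 (2005).

[HM] K. H. Hofmann, S. Morris, *The Lie Theory of Connected Pro-Lie Groups*, EMS, 2007.

[JST1] A. Jamneshan, O. Shalom, T. Tao, *The structure of arbitrary Conze–Lesigne systems*, arXiv:2112.02056.

[JST2] A. Jamneshan, O. Shalom, T. Tao, *The structure of totally disconnected Host–Kra factors, and the inverse theorem for the $U^k$ Gowers uniformity norms on finite abelian groups of bounded torsion*, arXiv:2303.04860.

[JST3] A. Jamneshan, O. Shalom, T. Tao, *Polynomial towers and inverse Gowers theory for bounded-exponent groups*, arXiv:2601.00961.

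[P] W. Parry, *Ergodic properties of affine transformations and flows on nilmanifolds*, Amer. J. Math. 91 (1969).

[R] D. Rudolph, *Eigenfunctions of $T\times S$ and the Conze–Lesigne algebra*, in Ergodic Theory and its Connections with Harmonic Analysis, Cambridge University Press, 1995.

[S] O. Shalom, *Multiple ergodic averages in abelian groups and Khintchine type recurrence*, Trans. Amer. Math. Soc. 375 (2022).

[Z] T. Ziegler, *Universal characteristic factors and Furstenberg averages*, J. Amer. Math. Soc. 20 (2007).
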